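\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zt}{\Z^{\theta}}
\newcommand{\NA}{\mathcal B}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}_c}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rel}{\operatorname{Rel}}
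\newcommand{\ot}{\otimes}
\newcommand{\ydG}{{}^{\ku G}_{\ku G}\mathcal{YD}}
\setlist[enumerate]{leftmargin=*,label=\rm{(\alph*)}}

\begin{document}

\title[Pre-Nichols algebras of Cartan type at $-1$]{On finite GK-dimensional pre-Nichols algebras of Cartan type at $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pre-Nichols algebra is eminent if it has finite Gelfand--Kirillov dimension and covers all the others with this property. Among the connected braidings of diagonal type with finite-dimensional Nichols algebra, the existence of an eminent pre-Nichols algebra was left open for the Cartan types $A_\theta$ and $D_\theta$ at $-1$. We decide these cases. There is none for $A_2$ and $A_3$. For $A_\theta$, $\theta\ge4$, the distinguished pre-Nichols algebra is eminent. For $D_\theta$ there is a new one, of dimension $\theta^2-1$ if $\theta\ge5$ and $21$ if $\theta=4$. We deduce which finite-dimensional Nichols algebras of diagonal type have an eminent pre-Nichols algebra, and that those of rank at least $4$ over non-abelian groups always have one.
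\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Antecedents}
Let $\ku$ be an algebraically closed field of characteristic $0$. A pointed Hopf algebra determines a braided vector space $V$ and a graded braided Hopf algebra, its diagram, which contains the Nichols algebra $\NA(V)$. In finite dimension and diagonal type the diagram equals $\NA(V)$ \cite{An2}. This fails if we only ask for finite Gelfand--Kirillov dimension ($\GK$), as the quantum divided power algebras show. The graded duals of diagrams are the pre-Nichols algebras, that is, the graded braided Hopf algebras lying between a tensor algebra and the Nichols algebra. So the classification of pointed Hopf algebras with finite $\GK$ requires that of the pre-Nichols algebras with finite $\GK$.

The Nichols algebras themselves are understood in diagonal type. It was conjectured in \cite{AAH}, and proved in \cite{AG}, that those with finite $\GK$ are the ones in the list of \cite{H}. The basic examples of larger algebras are the distinguished pre-Nichols algebras of Angiono \cite{An3}, modelled on the quantum groups of De Concini, Kac and Procesi.

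\subsection{Eminent pre-Nichols algebras}
Following Andruskiewitsch and Sanmarco \cite{ASa}, a pre-Nichols algebra $\hB$ of $V$ is \emph{eminent} if $\GK\hB<\infty$ and, for every pre-Nichols algebra $R$ of $V$ with $\GK R<\infty$, the identity of $V$ extends to a map $\hB\twoheadrightarrow R$. If $\hB$ exists, then the algebras to be classified are exactly its quotients.

\begin{question}\label{q:main}
Let $V$ be of diagonal type with $\dim\NA(V)<\infty$. Does $V$ have an eminent pre-Nichols algebra? If so, is it the distinguished one?
\end{question}

Let $X$ be a simple graph. We say that $V$ is \emph{of type $X$ at $-1$} if its Dynkin diagram is $X$ with all vertices and edges labelled $-1$. Three papers were devoted to Question \ref{q:main}. They assumed the conjecture later proved in \cite{AG}, and together they give the following.

\begin{theorem}[\cite{ASa,ACS1,ACS2}]\label{thm:known}
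Let $V$ be of diagonal type, with connected diagram and $\dim\NA(V)<\infty$. Suppose that $V$ is not of type $A_\theta$, $\theta\ge2$, or $D_\theta$, $\theta\ge4$, at $-1$. Then $V$ has an eminent pre-Nichols algebra.
\end{theorem}

For the two excluded families, some relations of low degree were shown to be necessary in \cite[\S5]{ASa}, and the question was left open.

\subsection{The main result}
\subsubsection{Statement}
Let $\Delta_+$ be the set of positive roots. In type $D_\theta$ the simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$, $i<\theta$, and $\alpha_\theta=\epsilon_{\theta-1}+\epsilon_\theta$. If $\theta\ge5$, we set
\[ \Xi=\{2\epsilon_a: 1\le a<\theta\}. \]
If $\theta=4$, then $\Xi$ is the union of the images of this set under the automorphisms of the diagram; it has $9$ elements.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:small} If $V$ is of type $A_2$ or $A_3$ at $-1$, then it has no eminent pre-Nichols algebra.
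\item\label{it:A} If $V$ is of type $A_\theta$ at $-1$, $\theta\ge4$, then the distinguished pre-Nichols algebra, presented by \eqref{eq:relA}, is eminent. Its $\GK$ is $\theta(\theta+1)/2$.
\item\label{it:D} If $V$ is of type $D_\theta$ at $-1$, $\theta\ge4$, then it has an eminent pre-Nichols algebra $\hB$. This is an extension of $\NA(V)$ by a braided central quantum polynomial ring, with one generator in each of the degrees $2\alpha$, $\alpha\in\Delta_+$, and $\xi\in\Xi$. Hence
\[ \GK\hB=\begin{cases}21,&\theta=4,\\ \theta^2-1,&\theta\ge5.\end{cases} \]
\end{enumerate}
\end{theorem}

In \ref{it:D} the eminent algebra is larger than the algebra of De Concini, Kac and Procesi, whose $\GK$ is $\theta(\theta-1)$. In \ref{it:small} we answer Question \ref{q:main} in the negative, but we do not list the maximal pre-Nichols algebras with finite $\GK$.

\subsubsection{Organization of the paper and about the proofs}
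The tools are the two techniques of \cite{AAH}, recalled in Section \ref{sec:prel}.
\begin{itemize}[leftmargin=*]
\item \emph{Filtrations and extra primitive elements.} A primitive element outside $V$ is made into a new generator by passing to an associated graded algebra. This adds a vertex to the Dynkin diagram, and finite $\GK$ limits the vertices that can be added.
\item \emph{Splitting.} A braided Hopf algebra is studied through the coinvariants of a projection.
\end{itemize}
The first technique was applied to pre-Nichols algebras in \cite{ASa,ACS1,ACS2}, one defining relation at a time. In Section \ref{sec:central} we apply it to the coinvariants of the projection onto $\NA(V)$. The outcome is an existence criterion that involves only the \emph{degrees} of the relations of $\NA(V)$. It settles type $D$ in Section \ref{sec:D}.

The criterion does not apply in type $A$, because a vertex can be added to $A_\theta$ to get $D_{\theta+1}$. In Section \ref{sec:A} we show that this does occur for $\theta\le3$. For $\theta\ge4$ we exclude it by lifting a relation from the associated graded algebra.

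\subsection{Applications}
\subsubsection{Diagonal type}

\begin{coro}\label{cor:diag}
Let $V$ be of diagonal type with $\dim\NA(V)<\infty$. Then the following are equivalent:
\begin{enumerate}
\item $V$ has an eminent pre-Nichols algebra.
\item The diagram of $V$ has no component of type $A_2$ or $A_3$ at $-1$, and has at most one isolated vertex labelled $-1$.
\end{enumerate}
\end{coro}

\begin{proof}
Assume (b). Let $R$ be a pre-Nichols algebra with finite $\GK$, and let $i,j$ lie in different components. We claim that $x_{ij}=0$ in $R$. Note that $q_{ii},q_{jj}\ne1$. If their orders add up to more than $4$, the claim is proved in \cite[\S3]{ASa}. Otherwise $q_{ii}=q_{jj}=-1$ and one of $i,j$ has a neighbour, so Lemmas \ref{lem:extra} and \ref{lem:infinite}\ref{it:one} apply. Hence the braided tensor product of the eminent algebras of the components, which exist by Theorems \ref{thm:known} and \ref{thm:main}, is eminent.

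Let $\hB$ be eminent and let $V=V'\oplus V''$, where $V'$ and $V''$ are sums of components. If $R'$ is a pre-Nichols algebra of $V'$ with finite $\GK$, then $\hB$ covers the braided tensor product of $R'$ and $\NA(V'')$. Thus the subalgebra of $\hB$ generated by $V'$ is eminent for $V'$. By Theorem \ref{thm:main}, $V'$ is not of type $A_2$ or $A_3$ at $-1$. Nor does it consist of two isolated vertices labelled $-1$. Indeed, up to a twist, its pre-Nichols algebras would include the enveloping algebras of the free nilpotent Lie superalgebras on two odd generators, whose $\GK$ are finite and unbounded, cf. \cite{ASa}.
\end{proof}

\subsubsection{Non-abelian groups}
Let $G$ be a finite non-abelian group. Let $V\in\ydG$ be a braid-indecomposable sum of $n\ge4$ simple objects whose support generates $G$, with $\dim\NA(V)<\infty$. By \cite{HV,ALS}, the twist of $V$ by a suitable $2$-cocycle of $G$ is, as a braided vector space, of type
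\[ A_n\times A_n,\quad D_n\times D_n,\quad E_n\times E_n,\quad A_{2n-1}\quad\text{or}\quad E_6\quad\text{at }-1. \]
So the infinite families here are built from the braidings excluded in Theorem \ref{thm:known}.

\begin{coro}
Every such $V$ has a pre-Nichols algebra in $\ydG$ with finite $\GK$ that covers all the others.
\end{coro}

\begin{proof}
Twisting is a braided equivalence that preserves Hilbert series, so we may assume that $V$ is of diagonal type. Let $T(V)/I$ be the eminent algebra given by Corollary \ref{cor:diag}. Let $I'$ be the span of the $G$-translates of the $G$-homogeneous components of the elements of $I$. It is a Hopf ideal, since product and coproduct are morphisms in $\ydG$. Every Yetter--Drinfeld submodule that contains $I$ contains $I'$. Hence $T(V)/I'$ is as required.
\end{proof}

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}
Let $V$ have a basis $x_1,\dots,x_\theta$ with $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$. The algebra $T(V)$ is $\zt$-graded by $\deg x_i=\alpha_i$. Let $\chi$ be the bicharacter of $\zt$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$, and let $\widetilde\chi(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha)$. The Dynkin diagram has vertices labelled $q_{ii}$, and an edge labelled $\widetilde\chi(\alpha_i,\alpha_j)$ whenever this is not $1$.

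A \emph{pre-Nichols algebra} of $V$ is a braided Hopf algebra $R=T(V)/I$, where $I\subseteq\bigoplus_{n\ge2}T^n(V)$ is $\N_0$-graded. We do not assume that $I$ is $\zt$-graded. We write $R^n$ for the component of degree $n$. \emph{Homogeneous} always refers to the $\zt$-grading, and the Hilbert series of a $\zt$-graded space $M$ is $\cH_M=\sum_\gamma\dim M_\gamma\,T^\gamma$.

For homogeneous $u,v$ we set $[u,v]=uv-\chi(\deg u,\deg v)vu$. The braided adjoint action satisfies $(\ad x_i)v=[x_i,v]$, and
\[ x_{i_1i_2\dots i_m}=(\ad x_{i_1})\,x_{i_2\dots i_m}. \]
On $\NA(V)=T(V)/\cJ$ there are skew derivations $\partial_i$ with $\partial_i(x_j)=\delta_{ij}$ and $\partial_i(uv)=\chi(\alpha_i,\deg v)\partial_i(u)v+u\partial_i(v)$. The space of minimal relations of $\NA(V)$ is
\[ \Rel=\cJ/(V\cJ+\cJ V). \]

\subsection{Coinvariants}\label{subsec:coinv}
Let $\pi:R\to R'$ be a surjective map of connected graded braided Hopf algebras. Set $\rho=(\id\ot\pi)\Delta$ and $K=\{x\in R:\rho(x)=x\ot1\}$. Then $K$ is a graded subalgebra and
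\begin{align}\label{eq:coinv}
\Delta(K)&\subseteq R\ot K,& \ker\pi&=K^+R,& R&\simeq K\ot R',
\end{align}
the last as graded left $K$-modules; see \cite[Proposition 3.6]{A+} and \cite[\S6.3]{HS}. Suppose that $R$ is a $\zt$-graded pre-Nichols algebra and $\pi$ is the projection onto the subalgebra $R'$ generated by $x_2,\dots,x_\theta$. Then $R\simeq K\#R'$ and $K$ is generated by $(\ad R')x_1$.

\subsection{Extra primitive elements}
The next argument is used throughout \cite{AAH}, e.g. in \S3.5 and \S4.1.

\begin{lemma}\label{lem:extra}
Let $R$ be a pre-Nichols algebra of $V$. Let $U\supseteq V$ be spanned by finitely many primitive elements of $R$ that are images of homogeneous elements of $T(V)$. Filter $R$ by $F_n=\sum_{j\le n}U^j$. Then $U$ is of diagonal type, $\gr R$ is a pre-Nichols algebra of $U$, and
\[ \GK\NA(U)\le\GK\gr R\le\GK R. \]
\end{lemma}

\begin{proof}
The braiding of the spanning elements is given by $\chi$. As they are primitive, $(F_n)$ is a filtration of braided Hopf algebras, and $\gr R$ is generated by $F_1/F_0=U$. The last inequality is \cite[Lemma 6.5]{KL}.
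\end{proof}

\begin{lemma}\label{lem:infinite}
Let $U$ be of diagonal type. Then $\GK\NA(U)=\infty$ in each of the following cases.
\begin{enumerate}
\item\label{it:one} Some vertex labelled $1$ lies on an edge.
\item\label{it:affine} $U$ is of type $X$ at $-1$, and $X$ is not a disjoint union of graphs $A$, $D$, $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is in \cite[\S2.3]{AAH}. In (b), $X$ has a full subgraph that is an affine Dynkin diagram. Nichols algebras of affine Cartan type have infinite $\GK$ by \cite{AAH2}.
\end{proof}

Given $\gamma\in\zt$, let $V(\gamma)$ be obtained from $V$ by adding a basis vector that braids as an element of degree $\gamma$. The new vertex has label $\chi(\gamma,\gamma)$, and its edge to $i$ has label $\widetilde\chi(\gamma,\alpha_i)$.

\begin{definition}
We say that $\gamma$ is \emph{forbidden} if $\GK\NA(V(\gamma))=\infty$. We say that it is \emph{transparent} if $\chi(\gamma,\gamma)=1$ and $\widetilde\chi(\gamma,\alpha_i)=1$ for all $i$.
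\end{definition}

The transparent degrees form a subgroup $\Lambda$ of $\zt$. The diagram of $V(\gamma)$ depends only on $\gamma+\Lambda$, hence so does being forbidden. If $\GK\NA(V)<\infty$, no degree is both transparent and forbidden. Lemma \ref{lem:extra} gives:

\begin{lemma}\label{lem:forbidden}
Let $R$ be a pre-Nichols algebra of $V$ with $\GK R<\infty$. Let $r\in T^n(V)$, $n\ge2$, be homogeneous of forbidden degree. If $r$ is primitive in $R$, then $r=0$ in $R$. \qed
\end{lemma}

\subsection{Cartan type at $-1$}\label{subsec:cartan}
Let $V$ be of type $X$ at $-1$, where $X$ is a simply laced Dynkin diagram. We identify $\zt$ with the root lattice, with roots of norm $2$. Then
\begin{align}\label{eq:chi}
\chi(\gamma,\gamma)&=(-1)^{(\gamma,\gamma)/2},& \widetilde\chi(\gamma,\delta)&=(-1)^{(\gamma,\delta)}.
\end{align}
In particular $2\zt\subseteq\Lambda$. The quantum Serre elements are primitive in $T(V)$. They are $x_{ij}$ for $i\ne j$ not adjacent, and
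\begin{equation}\label{eq:serre}
x_{iij}=x_i^2x_j-q_{ij}^2\,x_jx_i^2=-q_{ij}^2\,[x_{ji},x_i]
\end{equation}
for $i,j$ adjacent.

We have $\cH_{\NA(V)}=\prod_{\alpha\in\Delta_+}(1+T^\alpha)$. By \cite[Theorem 4.9]{An1}, $\cJ$ is generated by the squares of the root vectors and by at most one commutation relation for each pair of root vectors. We only need the consequence
\begin{equation}\label{eq:pairs}
\dim\Rel_\gamma\le\#\big\{\{\alpha,\beta\}:\ \alpha,\beta\in\Delta_+,\ \alpha+\beta=\gamma\big\},
\end{equation}
where $\alpha=\beta$ is allowed.

\subsection{Specialization}\label{subsec:spec}
Consider a Dynkin diagram with labels $\pm t^n\in\ku(t)$ that becomes the diagram of $V$ at $t=-1$. Let $V_t$ be the braided vector space over $\ku(t)$ with this diagram and with $q_{ij}(t)=q_{ij}$ for $i<j$.

\begin{lemma}\label{lem:spec}
There is a $\zt$-graded pre-Nichols algebra $R$ of $V$ such that $\cH_R=\cH_{\NA(V_t)}$. Every relation of $\NA(V_t)$ whose coefficients are regular at $t=-1$ specializes to a relation of $R$.
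\end{lemma}

\begin{proof}
Let $\mathcal O=\ku[t]_{(t+1)}$. The $\mathcal O$-subalgebra of $\NA(V_t)$ generated by the $x_i$ has finitely generated torsion-free, hence free, homogeneous components. It is a braided bialgebra over $\mathcal O$. Let $R$ be its reduction modulo $t+1$.
\end{proof}

We apply this to the following diagrams. They have finite root systems, so that $\GK R<\infty$; see \cite{H} and \cite[\S\S4, 5]{AA}.
\begin{enumerate}[label=\rm{(S\arabic*)}]
\item\label{S1} \emph{Cartan type $X$}, with vertices $t$ and edges $t^{-1}$. We denote the specialization by $\tB$. Thus $\cH_{\tB}=\prod_{\alpha\in\Delta_+}(1-T^\alpha)^{-1}$.
\item\label{S2} \emph{Super type $\mathfrak{osp}(2\vert2\theta-2)$}. Take \ref{S1} for $D_\theta$, change the labels of the vertices $\theta-1$ and $\theta$ to $-1$, and join them by an edge $t^2$. This specializes to $D_\theta$ at $-1$. The positive roots are $\epsilon_a\pm\epsilon_\theta$, $a<\theta$, whose root vectors have height $2$, and $\epsilon_a\pm\epsilon_b$, $a<b<\theta$, and $2\epsilon_a$, $a<\theta$, whose root vectors have infinite height.
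\item\label{S3} \emph{Cartan type $G_2$ and super type $G(3)$}:
\[
\overset{t^3}{\underset{1}{\circ}}\overset{t^{-3}}{\text{------}}\overset{t}{\underset{2}{\circ}},
\qquad\qquad
\overset{t^3}{\underset{1}{\circ}}\overset{t^{-3}}{\text{------}}\overset{t}{\underset{2}{\circ}}\overset{t^{-1}}{\text{------}}\overset{-1}{\underset{3}{\circ}}.
\]
They specialize to $A_2$ and $A_3$ at $-1$. There is no relation of degree $\alpha_1+2\alpha_2$, so $x_{221}\ne0$ in $R$.
\end{enumerate}

\section{Central extensions}\label{sec:central}

\subsection{The setting}
In this Section $V$ is any braided vector space of diagonal type with $\dim\NA(V)<\infty$. A homogeneous element $z$ is \emph{braided central} if $[x_i,z]=0$ for all $i$. Our goal is the following criterion.

\begin{theorem}\label{thm:criterion}
Assume that every $\alpha_i$ is forbidden, and that every degree occurring in $\Rel$ is transparent or forbidden. Then $V$ has an eminent pre-Nichols algebra $\hB$, which is $\zt$-graded. Let $Z$ be the algebra of coinvariants of $\pi:\hB\to\NA(V)$ and let $W=Z^+/(Z^+)^2$.
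\begin{enumerate}
\item\label{it:Z} $Z$ is a braided central Hopf subalgebra concentrated in transparent degrees, and $W$ is a graded quotient of $\Rel$.
\item\label{it:poly} $Z$ is a quantum polynomial ring on a homogeneous basis of $W$, and $\GK\hB=\dim W$.
\item\label{it:lower} Let $R$ be a $\zt$-graded pre-Nichols algebra with finite $\GK$. Then $\cH_R=\cH_{\NA(V)}\prod_\gamma(1-T^\gamma)^{-m_\gamma}$, where $0\le m_\gamma\le\dim W_\gamma$.
\end{enumerate}
\end{theorem}

Let $\widehat I$ be the sum of all the $\zt$-graded Hopf ideals of $T(V)$ that vanish in every pre-Nichols algebra with finite $\GK$. We set $\hB=T(V)/\widehat I$. It covers all those algebras, so the point is to show that $\GK\hB<\infty$. A homogeneous primitive element generates a Hopf ideal. Therefore:

\smallbreak
\noindent$(\ast)$ \emph{A homogeneous primitive element of $\hB$ that vanishes in every pre-Nichols algebra with finite $\GK$ is zero.}
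\smallbreak

By Lemma \ref{lem:forbidden}, this applies to every primitive element of $\hB^n$, $n\ge2$, of forbidden degree.

\subsection{Proof of Theorem \ref{thm:criterion}}
We show by induction on $n$ that $Z^n$ is braided central and concentrated in transparent degrees, that $\Delta(Z^n)\subseteq Z\ot Z$, and that $W^n$ is a quotient of $\Rel^n$. We have $Z^0=\ku$ and $Z^1=0$. Let $n\ge2$. The first three properties pass to products, so it is enough to check them on a homogeneous complement of $((Z^+)^2)^n$ in $Z^n$. Let $r$ be a non-zero element of this complement, of degree $\gamma$.

\begin{step}
$W^n$ is a quotient of $\Rel^n$. Hence $\gamma$ is transparent or forbidden.
\end{step}

Let $N=\ker\pi=Z^+\hB$. Then $N/(VN+NV)$ is a quotient of $\Rel$. As $Z$ is braided central in degrees $<n$, we have $(VN+NV)^n=(Z^+\hB^+)^n$. Finally $N/Z^+\hB^+\simeq W$, because $\hB\simeq Z\ot\NA(V)$ as left $Z$-modules.

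\begin{step}
There are $u_i\in Z^{n-1}$ and $\kappa\in Z^+\ot Z^+$ such that
\begin{equation}\label{eq:coproduct}
\Delta(r)=r\ot1+1\ot r+\sum_ix_i\ot u_i+\kappa.
\end{equation}
\end{step}

Let $(z_j)$ be a homogeneous basis of $\bigoplus_{0<m<n}Z^m$. By \eqref{eq:coinv}, we may write $\Delta(r)=r\ot1+1\ot r+\sum_ja_j\ot z_j$. By induction, $(\pi\ot\id)\Delta(z_j)=1\ot z_j$. Apply $\id\ot\pi\ot\id$ to $(\Delta\ot\id)\Delta(r)=(\id\ot\Delta)\Delta(r)$ and compare the coefficients of $z_j$ in the third factor. We get
\[ \rho(a_j)=a_j\ot1+1\ot\pi(a_j). \]
Applying $\pi\ot\id$, we see that $v_j=\pi(a_j)$ is primitive in $\NA(V)$, so $v_j\in V$. Then $a_j-v_j\in Z$, and \eqref{eq:coproduct} follows.

If $\kappa\ne0$, then $\gamma\in\Lambda$. If $u_i\ne0$, then $\gamma\in\alpha_i+\Lambda$, so $\gamma$ is forbidden. Thus $\kappa=0$ when $\gamma$ is forbidden, and all $u_i=0$ when $\gamma$ is transparent.

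\begin{step}
$\gamma$ is not forbidden.
\end{step}

Suppose that it is. Then $\kappa=0$, and coassociativity shows that the $u_i$ are primitive. They are homogeneous and braided central, and they are $0$ if $n=2$.

Let $R$ be any pre-Nichols algebra with finite $\GK$. Its quotient by the ideal generated by the $u_i$ is another one. There $r$ is primitive, hence zero by Lemma \ref{lem:forbidden}. So in $R$ we have $r=\sum_iu_iv_i$ for some $v_i\in V$. The elements $r$ and $u_i$ are coinvariant in $R$, whence
\[ r\ot1=\rho(r)=r\ot1+\sum_iu_i\ot v_i. \]
Thus $\sum_iu_i\ot v_i=0$, and $r=0$ in $R$. By \eqref{eq:coproduct}, also $u_i=0$ in $R$. As $R$ is arbitrary, $(\ast)$ gives first $u_i=0$ and then $r=0$ in $\hB$, a contradiction.

\begin{step}
$r$ is braided central.
\end{step}

Now $\gamma$ is transparent and $\Delta(r)=r\ot1+1\ot r+\kappa\in Z\ot Z$. If $a,b$ are homogeneous and $\deg b$ is transparent, then in the braided tensor square of $\hB$
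\[ [x_i\ot1+1\ot x_i,\ a\ot b]=[x_i,a]\ot b+\chi(\alpha_i,\deg a)\,a\ot[x_i,b]. \]
By induction $[\Delta(x_i),\kappa]=0$, so $[x_i,r]$ is primitive. Its degree $\alpha_i+\gamma$ is forbidden, and $(\ast)$ gives $[x_i,r]=0$. This completes the induction and proves \ref{it:Z}.

\begin{step}
End of the proof.
\end{step}

The restriction of $\chi$ to the lattice $\Lambda$ is alternating. So it has the form $\sigma(\gamma,\delta)/\sigma(\delta,\gamma)$ for a bicharacter $\sigma$. Twisting by $\sigma^{-1}$ turns $Z$ into a commutative connected graded Hopf algebra in the ordinary sense. Such an algebra is a polynomial ring \cite{MM}. With \eqref{eq:coinv}, this gives \ref{it:poly}. Since $\NA(V)$ is finite-dimensional, so are $\Rel$ and $W$. Hence $\hB$ is eminent.

Let $R$ be as in \ref{it:lower}, let $\phi:\hB\to R$ be the projection, and let $Z_R$ be the algebra of coinvariants of $R\to\NA(V)$. Then $\phi(Z)\subseteq Z_R$ and $Z_R^+R=\phi(Z^+)R$. Applying a left $Z_R$-linear projection $R\to Z_R$, we get $Z_R^+=\phi(Z^+)Z_R$. By induction on the degree, $Z_R=\phi(Z)$. Thus $Z_R$ is a Hopf quotient of $Z$. As above, it is a quantum polynomial ring, now on a quotient of $W$. This gives \ref{it:lower}. \qed

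\section{Type $D$}\label{sec:D}

\subsection{The setting}
Here $V$ is of type $D_\theta$ at $-1$, $\theta\ge4$. The positive roots are $\epsilon_a\pm\epsilon_b$, $a<b$. We first check the hypotheses of Theorem \ref{thm:criterion} and then compute $W$.

\subsection{Forbidden and transparent degrees}

\begin{lemma}\label{lem:roots}
Every root is forbidden.
\end{lemma}

\begin{proof}
Let $\delta=\pm\epsilon_a\pm\epsilon_b$. By \eqref{eq:chi}, $V(\delta)$ is of type $X$ at $-1$ for some graph $X$. The new vertex is adjacent to $i<\theta$ if and only if exactly one of $i$, $i+1$ belongs to $\{a,b\}$. It is adjacent to $\theta$ if and only if it is adjacent to $\theta-1$.

If $\{a,b\}=\{1,2\}$, then $X=D_\theta^{(1)}$. If $\{a,b\}=\{\theta-1,\theta\}$, then the vertex $\theta-2$ has valence $4$. In all other cases the new vertex has at least two neighbours, so $X$ contains a cycle. Now use Lemma \ref{lem:infinite}\ref{it:affine}.
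\end{proof}

\begin{lemma}\label{lem:sums}
Let $\alpha,\beta\in\Delta_+$ and $\gamma=\alpha+\beta$. Then $\gamma$ is transparent or forbidden. If it is transparent, then $\alpha=\beta$ or $\gamma\in\Xi$.
\end{lemma}

\begin{proof}
If $(\alpha,\beta)$ is odd, then one of $\alpha\pm\beta$ is a root. This root is congruent to $\gamma$ modulo $2\zt$, so $\gamma$ is forbidden. If $(\alpha,\beta)$ is even, then $\chi(\gamma,\gamma)=1$, and $\gamma$ is transparent or forbidden by Lemma \ref{lem:infinite}\ref{it:one}.

Let $\gamma$ be transparent. Then its coordinates in the basis $(\epsilon_a)$ have all the same parity. If they are even, then $\alpha=\beta$ or $\{\alpha,\beta\}=\{\epsilon_a+\epsilon_b,\epsilon_a-\epsilon_b\}$, as claimed. They can be odd only if $\theta=4$. In that case write $\gamma=\sum n_i\alpha_i$. Since $(\gamma,\alpha_2)$ is even, so is one of $n_1,n_3,n_4$. After an automorphism of the diagram, $n_1$ is even. But $n_1$ is the first coordinate of $\gamma$, so we are in the previous case.
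\end{proof}

\subsection{The relations of degree $2\epsilon_a$}

\begin{lemma}\label{lem:mult}
If $\gamma\in2\Delta_+\cup\Xi$, then $\dim\Rel_\gamma\le1$.
\end{lemma}

\begin{proof}
For $\gamma\in2\Delta_+$ and for $\gamma=2\epsilon_{\theta-1}$ this follows from \eqref{eq:pairs}. It remains to treat $\gamma=2\epsilon_a$, $a\le\theta-2$. We discard the vertices $1,\dots,a-1$ and renumber. So we may assume that $V$ is of type $D_m$, $m\ge3$, and $\gamma=2\epsilon_1$. The coefficient of $\alpha_1$ in any degree is its first coordinate.

Write $\beta<\gamma$ if $\gamma-\beta$ is a non-empty sum of simple roots. Let $A$ be the quotient of $T(V)$ by the ideal generated by the $\cJ_\beta$ with $\beta<\gamma$. It is a $\zt$-graded pre-Nichols algebra that agrees with $\NA(V)$ in degrees $<\gamma$, and $\dim\Rel_\gamma=\dim A_\gamma-\dim\NA(V)_\gamma$. We split $A\simeq K\#A'$ and $\NA(V)\simeq L\#\NA'$ along the subalgebras generated by $x_2,\dots,x_m$, as in \S\ref{subsec:coinv}. Then $K$ and $L$ agree in degrees $<\gamma$, and
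\begin{align*}
\dim\Rel_\gamma&=\dim K_\gamma-\dim L_\gamma,&
\cH_L&=\prod_{b=2}^m(1+T^{\epsilon_1-\epsilon_b})(1+T^{\epsilon_1+\epsilon_b}).
\end{align*}
In particular $\dim L_\gamma=m-1$.

Let $u_b$ and $w_b$ span the components of $K$ of degrees $\epsilon_1-\epsilon_b$ and $\epsilon_1+\epsilon_b$, $2\le b\le m$. We may take $u_{b+1}=x_{b\,b-1\dots1}$. Indeed, this is non-zero in $\NA(V)$ by induction, as $\partial_1(x_{b\dots1})=2x_{b\dots2}$. Since $K$ is generated by $(\ad A')x_1$, the space $K_\gamma$ is spanned by the $2(m-1)$ products $u_bw_b$ and $w_bu_b$.

Let $2\le b<m$. The component of $K$ of degree $\gamma-\alpha_b$ has dimension $1$. So there is a relation
\[ \lambda\,u_bw_{b+1}+\mu\,w_{b+1}u_b=0,\qquad(\lambda,\mu)\ne(0,0). \]
Apply the skew derivation $\ad x_b$. It sends $u_b$ to $u_{b+1}$, and $w_{b+1}$ to a multiple of $w_b$. We obtain
\[ \lambda\,u_{b+1}w_{b+1}+\mu\,\chi(\alpha_b,\deg w_{b+1})\,w_{b+1}u_{b+1}\in\ku\,u_bw_b+\ku\,w_bu_b. \]
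These $m-2$ relations are linearly independent, since they form a triangular system. Hence $\dim K_\gamma\le m$, and the Lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\ref{it:D}}
By \eqref{eq:pairs} and Lemmas \ref{lem:roots} and \ref{lem:sums}, Theorem \ref{thm:criterion} applies. By Lemmas \ref{lem:sums} and \ref{lem:mult}, $W$ is concentrated in the degrees $2\Delta_+\cup\Xi$, with multiplicities at most $1$.

We show that all these degrees occur, by means of Theorem \ref{thm:criterion}\ref{it:lower}. For the specialization \ref{S1} we have
\[ \cH_{\tB}/\cH_{\NA(V)}=\prod_{\alpha\in\Delta_+}(1-T^{2\alpha})^{-1}, \]
so $W_{2\alpha}\ne0$ for all $\alpha\in\Delta_+$. For the specialization $R$ of \ref{S2} we have
\[ \cH_R/\cH_{\NA(V)}=\prod_{a<\theta}(1-T^{2\epsilon_a})^{-1}\prod_{a<b<\theta}(1-T^{2(\epsilon_a-\epsilon_b)})^{-1}(1-T^{2(\epsilon_a+\epsilon_b)})^{-1}, \]
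so $W_{2\epsilon_a}\ne0$ for all $a<\theta$. When $\theta=4$, we use \ref{S2} for each of the three pairs of end vertices. Thus $\dim W=\theta(\theta-1)+|\Xi|$, and the result follows from Theorem \ref{thm:criterion}\ref{it:poly}. \qed

\begin{remark}
The proof shows that $\NA(V)$ has a minimal relation in each degree $2\epsilon_a$, $a<\theta$. For $a\le\theta-3$ these do not seem to be recorded in the lists of \cite{An2,AA}, on which the proof of Theorem \ref{thm:main} does not depend. They can also be seen as follows. Up to a twist, $GL_2$ acts on $V$ by braided automorphisms through $\langle x_{\theta-1},x_\theta\rangle$, hence it acts on $\Rel$. The minimal relation of degree $2(\epsilon_a-\epsilon_\theta)$ then generates a module with a non-zero component of degree $2\epsilon_a$.

The set $2\Delta_+\cup\Xi$ lies in a root system of type $B_\theta$, or $F_4$ when $\theta=4$. Compare with the Frobenius maps at small roots of unity in \cite{Le}.
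\end{remark}

\begin{remark}
Theorem \ref{thm:criterion} also recovers the types $E_6,E_7,E_8$ at $-1$ in Theorem \ref{thm:known}. In these types $\Lambda=2\zt$. If a root $\delta$ were not forbidden, then the diagram of $V(\delta)$, which is connected, would be $E_7$ or $E_8$. The difference between the new simple root and $\delta$ would be transparent and not divisible by $2$, which is impossible. The first paragraph of the proof of Lemma \ref{lem:sums} now applies, and $\alpha+\beta\in2\zt$ only if $\alpha=\beta$. Hence $\hB=\tB$.
\end{remark}

\section{Type $A$}\label{sec:A}

\subsection{The setting}
Here $V$ is of type $A_\theta$ at $-1$. The distinguished pre-Nichols algebra is presented by the following relations, cf. \cite{AD,An3}:
\begin{equation}\label{eq:relA}
\begin{aligned}
x_{ij}&=0,&&|i-j|>1,\\
x_{iij}&=0,&&|i-j|=1,\\
x_{j\,j-1\,j\,j+1}&=0,&&1<j<\theta.
\end{aligned}
\end{equation}
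We start with two known facts, proved here for completeness.

\begin{lemma}\label{lem:span}
The Hilbert series of the algebra $E$ presented by \eqref{eq:relA} is bounded coefficientwise by $\prod_{\alpha\in\Delta_+}(1-T^\alpha)^{-1}$.
\end{lemma}

\begin{proof}
Let $e_b=x_{12\dots b}$. If $[u,w]=0$, then $[[u,v],w]=[u,[v,w]]$. So by the first relations the brackets in $e_b$ may be placed at will. In particular $[e_b,x_{b+1}]=e_{b+1}$.

We claim that $x_i$ commutes with $e_b$ up to a non-zero scalar if $i\ne b+1$. This is clear if $i>b+1$ or $b=1$. Otherwise $e_b$ is a multilinear expression in some $x_j$ with $|j-i|>1$ and in one of $x_{12}$, $x_{i-1\,i\,i+1}$, $x_{b-1\,b}$, according as $i=1$, $1<i<b$ or $i=b$. The claim follows from \eqref{eq:relA} and \eqref{eq:serre}.

Thus the $e_b$ commute with each other up to scalars, and the algebra $C$ that they generate satisfies $x_iC\subseteq Cx_i+C$. Hence $E=C\cdot\ku\langle x_2,\dots,x_\theta\rangle$, and we conclude by induction on $\theta$.
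\end{proof}

\begin{lemma}\label{lem:w}
Let $i,j,k$ span a subdiagram of type $A_3$ at $-1$ with middle vertex $j$. If $x_{ik}$, $x_{jji}$ and $x_{jjk}$ vanish in a pre-Nichols algebra, then $x_{jijk}$ is primitive in it.
\end{lemma}

\begin{proof}
Let $\widetilde I$ be the defining ideal of the specialization \ref{S1} for this subdiagram. In $\NA(V_t)$, apply the adjoint action of the relation $x_{jji}=0$ to $x_k$. Since $x_{ik}=x_{jjk}=0$, we get $(1+t)x_{jijk}=0$. Hence $x_{jijk}\in\widetilde I$.

By the Hilbert series, the components of $\widetilde I$ in degrees below $\alpha_i+2\alpha_j+\alpha_k$ are spanned by $x_{ik}$, $x_jx_{ik}$, $x_{ik}x_j$, $x_{jji}$ and $x_{jjk}$. As $\widetilde I$ is a coideal, the Lemma follows.
\end{proof}

\subsection{Rank at least $4$}

\begin{prop}\label{prop:A}
Let $\theta\ge4$. Then the relations \eqref{eq:relA} hold in every pre-Nichols algebra $R$ of $V$ with $\GK R<\infty$.
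\end{prop}

\begin{proof}
\setcounter{step}{0}
We treat the relations in increasing degree.

\begin{step}\label{step:easy}
$x_{ij}=0$ if $|i-j|>1$, and $x_{iij}=0$ if $|i-j|=1$ and $1<j<\theta$.
\end{step}

Let $|i-j|>1$. As $\theta\ge4$, some vertex is adjacent to exactly one of $i$ and $j$. So $\alpha_i+\alpha_j$ is forbidden by Lemma \ref{lem:infinite}\ref{it:one}. If $1<j<\theta$, then the diagram of $V(\alpha_j)$ contains a cycle. So $\alpha_j$ and $\alpha_j+2\alpha_i$ are forbidden. Apply Lemma \ref{lem:forbidden}.

\begin{step}\label{step:end}
$x_{221}=0$ and $x_{\theta-1\,\theta-1\,\theta}=0$.
\end{step}

By symmetry it is enough to deal with the first. Suppose that $x_0:=x_{221}\ne0$ in $R$. The space $U=V\oplus\ku x_0$ is of type $D_{\theta+1}$ at $-1$, with the vertex $0$ adjacent to $2$ only. Let $(F_n)$ and $\gr R$ be as in Lemma \ref{lem:extra}.

In $\gr R$ we have $x_{13}=x_{223}=0$ by Step \ref{step:easy}. We also have $x_{221}=0$ there, since $x_{221}\in F_1$. By Lemma \ref{lem:w}, $x_{2321}$ is primitive in $\gr R$. Its degree is congruent to $\alpha_1+\alpha_3$ modulo $2\zt$, hence forbidden. Thus $x_{2321}=0$ in $\gr R$. This means that in $R$
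\begin{equation}\label{eq:lift}
x_{2321}\in F_3\cap R^4=x_0V+Vx_0.
\end{equation}
On the other hand, $x_2^2x_3=q_{23}^2x_3x_2^2$ in $R$ by Step \ref{step:easy}. Therefore
\begin{equation}\label{eq:adw}
(\ad x_2)x_{2321}=\ad(x_2^2x_3x_2)x_1=q_{23}^2\ad(x_3x_2x_2^2)x_1=q_{23}^2\,x_{320}.
\end{equation}
By \eqref{eq:lift} and \eqref{eq:adw}, $x_{320}\in(\ad x_2)(x_0V+Vx_0)$. This is a relation among words of length $3$ in $U$, so it holds in $\gr R$ and in $\NA(U)$. The latter is $\Z^{\theta+1}$-graded, and $x_3x_0$ is a multiple of $x_0x_3$ in it. So there is $\nu\in\ku$ such that, in $\NA(U)$,
\[ x_{320}=\nu\,(\ad x_2)(x_0x_3)=\nu\,(x_{20}x_3+q_{20}\,x_0x_{23}). \]
Now $\partial_3(x_{320})=0$ and $\partial_3(x_{23})=2x_2$. Applying $\partial_3$, we get
\[ 0=\nu\,(x_{20}+2q_{20}\,x_0x_2)=\nu\,(x_2x_0+q_{20}\,x_0x_2). \]
The vertices $0$ and $2$ are adjacent, so $x_2x_0$ and $x_0x_2$ are linearly independent. Hence $\nu=0$ and $x_{320}=0$ in $\NA(U)$. But $\partial_0(x_{320})=2x_{32}\ne0$, a contradiction.

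\begin{step}
$x_{j\,j-1\,j\,j+1}=0$ if $1<j<\theta$.
\end{step}

This element is primitive by Steps \ref{step:easy} and \ref{step:end} and Lemma \ref{lem:w}. Its degree is congruent to $\alpha_{j-1}+\alpha_{j+1}$ modulo $2\zt$, hence forbidden.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:A}]
By Proposition \ref{prop:A}, the algebra $E$ of Lemma \ref{lem:span} covers every pre-Nichols algebra with finite $\GK$. In particular it covers the specialization $\tB$ in \ref{S1}. By Lemma \ref{lem:span}, the map $E\to\tB$ is bijective. So $E$ is a pre-Nichols algebra with $\GK E=|\Delta_+|$, and it is eminent.
\end{proof}

\subsection{Ranks $2$ and $3$}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:small}]
Let $y=x_{221}$. Let $y'=x_{112}$ if $\theta=2$, and $y'=x_{223}$ if $\theta=3$. Both are primitive in $T(V)$. By \ref{S3}, there is a $\zt$-graded pre-Nichols algebra $R$ with finite $\GK$ in which $y\ne0$. Numbering the diagrams in \ref{S3} from right to left, we get another one, $R'$, in which $y'\ne0$.

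Suppose that $\hB$ is eminent. It covers $R$ and $R'$, and $y,y'$ have different degrees in $\zt$. So $y$ and $y'$ are linearly independent in $\hB$. Consider $U=V\oplus\ku y\oplus\ku y'\subseteq\hB$. By \eqref{eq:chi}, it is of type $X$ at $-1$, where:
\begin{itemize}[leftmargin=*]
\item if $\theta=2$, then $X$ is the cycle through $x_1,x_2,y,y'$, that is $A_3^{(1)}$;
\item if $\theta=3$, then $X$ is the star with centre $x_2$ and ends $x_1,x_3,y,y'$, that is $D_4^{(1)}$.
\end{itemize}
By Lemmas \ref{lem:extra} and \ref{lem:infinite}\ref{it:affine}, $\GK\hB=\infty$, a contradiction.
\end{proof}

\end{document}
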